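# Mirzakhani's curve counting theorem by rescaling Weil–Petersson volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mirzakhani's asymptotic formula for the number of closed geodesics in a mapping class group orbit. It covers arbitrary multicurves, cusps, finite index subgroups and the rationality of the constant. The case of simple curves is not assumed.

## 1. The theorem

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and suppose $d=6g-6+2n>0$. Write $G$ for its mapping class group, $\mathcal T$ for its Teichmüller space, and $\mathcal{ML}$ for its space of measured laminations. Let $dY$ be the Weil–Petersson measure on $\mathcal T$, and $\mu$ the Lebesgue measure on $\mathcal{ML}$ in Dehn–Thurston coordinates.

A *multicurve* is a nonempty finite sum $\gamma=\sum a_j\gamma_j$ of essential non-peripheral closed curves, with $a_j>0$. The curves may cross themselves and each other. Let $N_X(L)$ be the number of simple integral multicurves of length at most $L$ on $X\in\mathcal T$. Put
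$$B(X)=\lim_{L\to\infty}L^{-d}N_X(L),\qquad b_{g,n}=\int_{G\backslash\mathcal T}B(Y)\,dY .$$
The limit is an ordinary lattice point count: it is the Thurston volume of $\{\lambda:\ell_X(\lambda)\le1\}$.

Fix a finite index subgroup $\Gamma<G$, and set
$$s_X(L,\gamma)=\#\{\gamma'\in\Gamma\gamma:\ \ell_X(\gamma')\le L\}.$$

**Theorem** (Mirzakhani). *Let $\gamma$ be a multicurve with stabilizer $H$ in $\Gamma$. For every $X\in\mathcal T$,*
$$\lim_{L\to\infty}\frac{s_X(L,\gamma)}{L^d}=\frac{v(\gamma)}{[G:\Gamma]}\cdot\frac{B(X)}{b_{g,n}},\qquad v(\gamma)=\mu\big(H\backslash\{\lambda: i(\lambda,\gamma)\le1\}\big).$$
*The number $v(\gamma)$ is positive and finite. It is rational if the $a_j$ are rational.*

This is [M2, Theorem 1.1], with $n_\gamma=v(\gamma)/[G:\Gamma]^2$. (The constant $n_\gamma$ there must depend on $\Gamma$, since smaller groups have smaller orbits.)

**Earlier proofs.** Mirzakhani proved the simple case in [M1]. Her general proof [M2] uses equidistribution of horospheres, ergodicity and non-divergence of the earthquake flow, and trigonometric estimates for small balls in Fenchel–Nielsen coordinates.

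Erlandsson and Souto gave a different proof in their monograph [ES2]. It uses geodesic currents and immersed train tracks ("radallas"), and applies to many other notions of length.

The shortest argument I know is their note [ES3]. It assumes two substantial results: the simple case, and the theorem [ES1, Proposition 4.1] that rescaled orbits of non-simple curves subconverge to multiples of Thurston measure. It proves that the limit exists for closed surfaces of genus at least 3, and outlines the changes needed for other surfaces.

Harder methods give error terms for simple curves [EMM] and for filling curves [A2]. The description of the constant as a Thurston volume is also known [RS, A1, ES2].

**What is new.** Only the proof is new. Rescaled Fenchel–Nielsen coordinates turn a bounded function on moduli space into a *bounded* family of functions on $\mathcal{ML}$. Every weak limit of this family is invariant, so it is constant by Masur's theorem. Absolute continuity of the limit, a main difficulty in both [M2] and [ES1], is therefore automatic. The definition of $B$ then determines the constant.

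Neither of the two results assumed in [ES3] is needed. We also use no currents, radallas, earthquakes or Weil–Petersson volume polynomials.

Some ideas are borrowed. Averaging over a small neighbourhood of $X$ is Margulis's method, as in [M2]. At the end of §9 of that paper, Mirzakhani remarks that her technical lemmas and ergodicity on $\mathcal{ML}$ should suffice. Using simple multicurves to determine an unknown constant is an idea of [ES2, ES3]. Other credits appear below.

## 2. Classical background

**Teichmüller space.** A pants decomposition $P$ gives Fenchel–Nielsen coordinates $(\ell_\alpha,\tau_\alpha)_{\alpha\in P}$, in which $dY=d\ell\,d\tau$ [W]. For each $\varepsilon>0$, every point of $\mathcal T$ has a neighbourhood on which all lengths change by a factor of at most $e^{\varepsilon}$.

**Bers's theorem**, in the form [Pa, Theorem 1.1]. A finite area hyperbolic surface $W$, possibly with geodesic boundary, has a pants decomposition whose curves have length at most $\max\{\ell(\partial W),\operatorname{area}W\}$.

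**Measured laminations** [FLP, PH]. We identify measured laminations with measured foliations. For a closed curve $\eta$, the number $i(\lambda,\eta)$ is the infimum of the transverse measures of loops homotopic to $\eta$. It is attained when $\lambda$ and $\eta$ are geodesic, and it is continuous and homogeneous in $\lambda$.

Fix simple curves $\beta_1,\dots,\beta_r$ whose intersection numbers embed $\mathcal{ML}$ properly in $\mathbb R^r$, and put $\beta=\sum\beta_j$.

We recall the Dehn–Thurston construction. Let $Q$ be a nonempty system of disjoint simple curves. Let $A$ be a system of disjoint, non-parallel essential arcs cutting $S\setminus Q$ into discs and once-punctured discs. Thicken the arcs to foliated bands, with the same total width $m_\alpha$ on both sides of each $\alpha\in Q$, and glue across $\alpha$ with a twist $t_\alpha\in\mathbb R$. The widths and twists parametrize the set $U_A$ of laminations that $Q$ cuts into exactly the arc classes $A$. The Dehn twist about $\alpha$ adds $m_\alpha$ to $t_\alpha$.

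If $Q$ is a pants decomposition, then $m$ determines the arcs and their widths, and $(m,t)$ are the Dehn–Thurston coordinates. This parametrization extends continuously to $m\ge0$ and then covers $\mathcal{ML}$. When $m_\alpha=0$, the curve $\alpha$ occurs with weight $|t_\alpha|$.

All these coordinates are piecewise train track coordinates, so they are related by *rational PL* maps: maps that are linear with rational coefficients on each of finitely many rational polyhedral cones. The measure $\mu=dm\,dt$ is $G$-invariant and independent of the pants decomposition. It is $2^{2g-3+n}$ times the Thurston measure normalized by counting integral points.

In particular, almost every $\lambda$ crosses every simple curve. For a given $Q$, such a $\lambda$ lies in exactly one $U_A$. Also, a level set $\{i(\cdot,\eta)=R\}$ with $R>0$ is null, because it meets each ray at most once.

**Masur's theorem.** The group $G$ acts ergodically on $(\mathcal{ML},\mu)$ ([Ma2]; see also [LM]). It also acts ergodically on $\mathbb P\mathcal{ML}\times\mathbb P\mathcal{ML}$; this is the ergodicity of the Teichmüller flow [Ma1, V].

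It follows that *$\Gamma$ is ergodic on $\mathcal{ML}$*. Indeed, we may assume $\Gamma$ is normal. As $G/\Gamma$ is finite, $\mathcal{ML}$ splits into finitely many $\Gamma$-ergodic pieces $E_j$, which are permuted by $G$ and by dilations. The group $\mathbb R_{>0}$ has no nontrivial finite quotient, so the $E_j$ are cones up to null sets. The $G$-invariant set $\bigcup E_j\times E_j$ therefore has full measure, and there is only one piece.

**Quotient measures.** Suppose a countable group $K$ acts on a space $Z$ preserving a measure. A *weight* is a function $w\ge0$ with $\sum_{h\in K}w(hz)=1$ almost everywhere. For invariant $F$ we set $\int_{K\backslash Z}F=\int_ZFw$, which does not depend on $w$. This is the usual orbifold convention, and it accounts for elements acting trivially.

Subgroups of $G$ have weights on $\mathcal T$, because they act properly. If one of two commensurable groups has a weight, so does the other. For $K'<K$ and a $K'$-invariant $F\ge0$, we have the unfolding formula
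$$\int_{K\backslash Z}\ \sum_{h\in K'\backslash K}F(hz)=\int_{K'\backslash Z}F .$$
Thus passing to a finite index subgroup multiplies volumes by the index. Also, the image of a set in a quotient has no more measure than the set itself.

## 3. Rescaling Teichmüller space

Let $P$ be a pants decomposition. If $\lambda$ has Dehn–Thurston coordinates $(m,t)$ with all $m_\alpha>0$, let $Y_{P,L}(\lambda)\in\mathcal T$ be the point with Fenchel–Nielsen coordinates $(Lm,Lt)$. We match the origins of the two kinds of twist as described in the next proof. By Wolpert's formula,
$$L^{-d}\int_{\mathcal T}F\,dY=\int_{\mathcal{ML}}F\circ Y_{P,L}\,d\mu. \tag{1}$$

**Lemma 1.** *For every closed curve $\eta$,*
$$L^{-1}\ell_{Y_{P,L}(\lambda)}(\eta)\ \ge\ i(\lambda,\eta),$$
*and the left side converges to the right side as $L\to\infty$.*

Comparisons of this kind go back to Thurston [FLP, Exposé 8]; see [PP] for their relation to Weil–Petersson geometry. We use the orthogeodesic foliation, for which see [CF].

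*Proof.* Cut $Y\in\mathcal T$ along the geodesics of $P$. In each pair of pants, the points with more than one shortest path to the boundary form a finite geodesic graph, the *spine*, with edges running out any cusps. An interior point of an edge has exactly two such paths. Call their union a *leaf*.

The leaves through one edge form a band. Reflection in that edge exchanges the two ends of the band, so arclength along the boundary defines a transverse measure. Gluing the pants gives a measured foliation $O(Y)$.

The boundary measures are the lengths $\ell_\alpha$, and these determine the bands and their widths. The bands are symmetric under the reflection in the seams of the pants, which fixes their position relative to the feet of the seams. We measure both kinds of twist from these feet, using the same marking. Then the Dehn–Thurston coordinates of $O(Y)$ are, by construction, the Fenchel–Nielsen coordinates of $Y$. That is,
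$$O(Y_{P,L}(\lambda))=L\lambda .$$

The transverse measure of a path is the length of its nearest point projection to $P$, taken piece by piece. Projection to a geodesic does not increase length. This proves the inequality.

For the limit, represent $\eta$ on $Y_{P,1}(\lambda)$ by a loop of transverse measure at most $i(\lambda,\eta)+\varepsilon$ that meets the spine finitely often, away from its vertices. Projection homotopes it to a loop made of some number $p$ of leaves, together with paths in $P$ of total length at most $i(\lambda,\eta)+\varepsilon$.

Draw the same loop on $Y_{P,L}(\lambda)$. All distances along $P$ are multiplied by $L$. So for large $L$, each of the $p$ leaves is at transverse distance more than $1$ from the sides of its band.

The area of a band is at least the integral of the lengths of its leaves, and a pair of pants has area $2\pi$. We can therefore slide each of the $p$ leaves a transverse distance at most $1$, to a leaf of length at most $2\pi$. Hence
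$$\ell_{Y_{P,L}(\lambda)}(\eta)\le L\,(i(\lambda,\eta)+\varepsilon)+p(2\pi+2).\qquad\square$$

The next lemma is the main step.

**Lemma 2.** *Let $f$ be a bounded measurable $\Gamma$-invariant function on $\mathcal T$. Every sequence $L\to\infty$ has a subsequence along which, for some constant $c$ and every $P$,*
$$f\circ Y_{P,L}\to c\quad\text{weak-}*\text{ in }L^\infty(\mu).$$

*Proof.* The functions are uniformly bounded, and there are countably many $P$. So along a subsequence, $f\circ Y_{P,L}$ has a weak-$*$ limit $f_P$ for every $P$.

Let $\Phi\in C_c(\mathbb R^r)$. By Lemma 1, the functions $\Phi\big((L^{-1}\ell_{Y_{P,L}(\lambda)}(\beta_j))_j\big)$ vanish outside a fixed compact set and converge almost everywhere to $\Phi\big((i(\lambda,\beta_j))_j\big)$. They therefore converge in $L^1(\mu)$, and (1) gives
$$L^{-d}\int_{\mathcal T}f(Y)\,\Phi\big((L^{-1}\ell_Y(\beta_j))_j\big)\,dY\ \longrightarrow\ \int f_P(\lambda)\,\Phi\big((i(\lambda,\beta_j))_j\big)\,d\mu .$$
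The test functions on the right exhaust $C_c(\mathcal{ML})$. The left side does not involve $P$, so all the $f_P$ are equal.

The same limit formula holds with $(h\beta_j)$ in place of $(\beta_j)$. For $h\in\Gamma$ this does not change the left side, since $f\,dY$ is invariant. So $f_P$ is $\Gamma$-invariant, and it is constant by ergodicity. $\square$

## 4. The stabilizer

We use the standard decomposition of $S$ along $\gamma$. Take a regular neighbourhood of the geodesics of $\gamma$. Let $\Delta$ be the set of isotopy classes of its essential non-peripheral boundary curves. Each piece of $S\setminus\Delta$ is either *filled* by $\gamma$ or *empty*. Each curve of $\Delta$ bounds a filled piece or underlies a component of $\gamma$. Let $Q$ consist of $\Delta$ and a pants decomposition of each filled piece.

Let $H_0$ be generated by the Dehn twists about $\Delta$ and the pure mapping classes supported in the empty pieces. It fixes $\gamma$ and each curve of $Q$. A filling system of curves has only finitely many symmetries, so $H_0\cap\Gamma$ has finite index in both $H_0$ and $H$.

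**A weight on $\mathcal{ML}$.** The group $H_0$ has finitely many orbits of arc systems $A$ filling $S\setminus Q$. The stabilizer of $A$ contains the group of twists about $\Delta$ with some finite index $k_A$. This twist group acts freely on $U_A$, with fundamental domain
$$D_A=\{\lambda\in U_A:\ 0\le t_\alpha<m_\alpha\text{ for all }\alpha\in\Delta\}.$$
Summing over orbit representatives, we obtain a weight for $H_0$:
$$w=\sum_A k_A^{-1}\mathbf 1_{D_A}. \tag{2}$$
So $H$ also has a weight, and $v(\gamma)\in(0,\infty]$ is well defined.

**Lemma 3.** *There are a constant $C$ and finitely many pants decompositions $P_j$ with the following property. If $L\ge1$ and $\ell_Y(\gamma)\le L$, then for some $j$ and some $h\in H_0\cap\Gamma$, all $P_j$-coordinates of $hY$ have absolute value at most $CL$.*

*Proof.* Let $P\supset Q$ be a pants decomposition. The length of $\gamma$ depends only on the coordinates
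$$x=\big((\ell_\alpha)_{\alpha\in Q},\ (\tau_\alpha)_{\alpha\in Q\setminus\Delta}\big).$$
By Lemma 1 and continuity, $i(\lambda,\gamma)$ is a continuous homogeneous function $J$ of the corresponding Dehn–Thurston coordinates. A lamination that does not cross $\gamma$ can neither cross $\Delta$ nor enter the interior of a filled piece. So $J$ vanishes only at $0$. Compactness of the unit sphere and Lemma 1 now give
$$|x|\le C_PJ(x)\le C_P\,\ell_Y(\gamma)\le C_PL .$$

In particular, the empty pieces have boundary length $O(L)$. By Bers's theorem, $Q$ extends to a pants decomposition with all lengths $O(L)$. Up to $H_0\cap\Gamma$ there are only finitely many extensions $P_j$ of $Q$. After moving $Y$, we may assume that this decomposition is one of them.

The twists about $Q\setminus\Delta$ are part of $x$, so they are $O(L)$. For every other $\alpha\in P_j$, a fixed power $q$ of the Dehn twist about $\alpha$ lies in $H_0\cap\Gamma$. We can therefore arrange that $0\le\tau_\alpha<q\ell_\alpha$. $\square$

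## 5. Counting

For a bounded measurable $\Gamma$-invariant function $f$, define
$$I_L(\gamma,f)=L^{-d}\int_{\Gamma\backslash\mathcal T}f(Y)\,s_Y(L,\gamma)\,dY=L^{-d}\int_{H\backslash\{Y:\ \ell_Y(\gamma)\le L\}}f(Y)\,dY .$$
The two expressions agree by unfolding.

**Lemma 4.** *For every multicurve $\gamma$ we have $v(\gamma)<\infty$, and $I_L(\gamma,f)\to c\,v(\gamma)$ along the subsequence of Lemma 2.*

*Proof.* With $C$ and $P_j$ as in Lemma 3, let $K_j\subset\mathcal{ML}$ be the bounded set where the $P_j$-coordinates satisfy $0<m_\alpha\le C$ and $|t_\alpha|\le C$. Take any $R$ larger than the supremum of $i(\cdot,\beta)$ on $\bigcup K_j$. Define
$$u_L(Y)=\frac{\mathbf 1[\ell_Y(\gamma)\le L,\ \ell_Y(\beta)\le RL]}{\#\{h\in H:\ell_{hY}(\beta)\le RL\}},\qquad 
u(\lambda)=\frac{\mathbf 1[i(\lambda,\gamma)\le 1,\ i(\lambda,\beta)\le R]}{\#\{h\in H:i(h\lambda,\beta)\le R\}},$$
with $0/0=0$. The second denominator is finite almost everywhere, because its integral over $H\backslash\mathcal{ML}$ is $\mu\{i(\cdot,\beta)\le R\}<\infty$.

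Fix $P$, and discard the countably many null sets on which equality holds in one of the conditions defining $u$. By Lemma 1, a condition that fails for $\lambda$ fails for $Y_{P,L}(\lambda)$ for every $L$. A condition that holds for $\lambda$ holds for $Y_{P,L}(\lambda)$ for all large $L$.

So the first denominator is also finite almost everywhere, and $u_L\circ Y_{P,L}\to u$ almost everywhere. These functions are bounded by the indicator of $\{i(\cdot,\beta)\le R\}$, so they converge in $L^1$. By (1) and Lemma 2,
$$L^{-d}\int_{\mathcal T}f\,u_L\,dY\ \longrightarrow\ c\int u\,d\mu. \tag{3}$$

By unfolding, the left side of (3) is the integral defining $I_L(\gamma,f)$, restricted to the $H$-orbits that meet $\{\ell_Y(\beta)\le RL\}$. By Lemma 3 and (1), the other orbits contribute at most
$$\|f\|_\infty\sum_j\mu\{\lambda\in K_j:\ \ell_{Y_{P_j,L}(\lambda)}(\beta)>RL\}.$$
This tends to $0$ by Lemma 1 and the choice of $R$. Hence $I_L(\gamma,f)\to c\int u\,d\mu$.

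Taking $f=1$ shows that the finite number $\int u\,d\mu$ is the same for all large $R$. By unfolding, it is the measure of the set of orbits in $H\backslash\{i(\cdot,\gamma)\le1\}$ that meet $\{i(\cdot,\beta)\le R\}$. Letting $R\to\infty$ shows that it equals $v(\gamma)$. $\square$

**Determining $c$.** Let $\sigma$ run over representatives of the $\Gamma$-orbits of simple integral multicurves, so that
$$N_Y(L)=\sum_\sigma s_Y(L,\sigma).$$
We can choose them in the form $\sigma=\sum_{\alpha\in\Delta}a_\alpha\alpha$, with integers $a_\alpha\ge1$ and with $\Delta$ from a finite list.

If $\ell_Y(\sigma)\le L$, apply Lemma 3 to the multicurve $\sum_{\alpha\in\Delta}\alpha$. The group $H_0\cap\Gamma$ used there fixes $\sigma$. For $\alpha\in\Delta$, the resulting point satisfies $\ell_\alpha\le L/a_\alpha$ and $0\le\tau_\alpha\le qL/a_\alpha$. Its other coordinates are $O(L)$. So for $L\ge 1$,
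$$I_L(\sigma,1)\le C_\Delta\prod_{\alpha\in\Delta}a_\alpha^{-2}.$$

This bound is summable over $\sigma$. By Lemma 4 and dominated convergence, $b_\Gamma=\sum_\sigma v(\sigma)$ is positive and finite, and along the subsequence
$$\int_{\Gamma\backslash\mathcal T}f(Y)\,L^{-d}N_Y(L)\,dY=\sum_\sigma I_L(\sigma,f)\ \longrightarrow\ c\,b_\Gamma. \tag{4}$$

Suppose now that $f$ has compact support modulo $\Gamma$. On a compact set all length functions are uniformly comparable, so $L^{-d}N_Y(L)$ converges boundedly to $B(Y)$ there. Thus (4) gives
$$c=b_\Gamma^{-1}\int_{\Gamma\backslash\mathcal T} fB\,dY .$$
This value does not depend on the subsequence. Therefore, for every multicurve $\gamma$,
$$\lim_{L\to\infty}I_L(\gamma,f)=\frac{v(\gamma)}{b_\Gamma}\int_{\Gamma\backslash\mathcal T}fB\,dY. \tag{5}$$

**Removing the average.** Let $U$ be a relatively compact open neighbourhood of $X$ on which all lengths are within a factor $e^{\varepsilon}$ of those on $X$. For $Y\in\Gamma U$,
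$$s_Y(e^{-\varepsilon}L,\gamma)\le s_X(L,\gamma)\le s_Y(e^{\varepsilon}L,\gamma),\qquad e^{-d\varepsilon}\le \frac{B(Y)}{B(X)}\le e^{d\varepsilon}.$$
Integrate these inequalities and apply (5) with $f=\mathbf 1_{\Gamma U}$. The upper and lower limits of $L^{-d}s_X(L,\gamma)$ are then within a factor $e^{2d\varepsilon}$ of $v(\gamma)B(X)/b_\Gamma$. Letting $\varepsilon\to0$ gives
$$\lim_{L\to\infty}L^{-d}s_X(L,\gamma)=v(\gamma)\,B(X)/b_\Gamma .$$

## 6. The constants

**The value of $b_\Gamma$.** Only here do we use the elementary estimate that shows $B$ is integrable [M1, Proposition 3.6]. There are $C,\varepsilon_0>0$ such that, for all large $L$ and all $Y$,
$$L^{-d}N_Y(L)\le C\prod_{\ell_Y(\alpha)\le\varepsilon_0}\ell_Y(\alpha)^{-1},$$
where the product is over short simple closed geodesics. The right side is integrable over moduli space, by Bers's theorem and the integrability of $d\ell\,d\tau/\ell$ on $\{0\le\tau<\ell\le C\}$.

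We may therefore pass to the limit under the integral in (4) with $f=1$ and $c=1$. This gives
$$b_\Gamma=\int_{\Gamma\backslash\mathcal T}B\,dY=[G:\Gamma]\,b_{g,n}.$$

**Rationality.** We first show that $i(\cdot,\eta)$ is rational PL for every closed curve $\eta$. If $\eta$ is simple, this holds because $i(\cdot,\eta)$ is a Dehn–Thurston coordinate.

In general, perturb the geodesic $\eta$ so that it has only transverse double points. Smooth all of them, in every possible way. This gives finitely many systems $\sigma_k$ of disjoint simple loops. We claim that
$$i(\lambda,\eta)=\max_k\, i(\lambda,\sigma_k). \tag{6}$$
This is a form of D. Thurston's smoothing lemma [T], and it follows quickly from Lemma 1.

Each $\sigma_k$ is homotopic to a union of loops that together traverse the geodesic $\eta$ once. This gives "$\ge$".

For the converse, apply the identity $\operatorname{tr}M\operatorname{tr}M'=\operatorname{tr}(MM')+\operatorname{tr}(M^{-1}M')$ in $\mathrm{SL}_2(\mathbb R)$ at each double point, and take absolute values. We get
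$$2\cosh\frac{\ell_Y(\eta)}2\le\sum_k\prod_{\alpha\in\sigma_k}2\cosh\frac{\ell_Y(\alpha)}2,$$
where trivial and peripheral loops have length $0$. Hence $\ell_Y(\eta)\le\max_k\ell_Y(\sigma_k)+O(1)$, uniformly in $Y$. Lemma 1 and continuity now give "$\le$" in (6).

Now suppose the $a_j$ are rational. By (2) and commensurability, $v(\gamma)$ is a rational multiple of the finite sum
$$\sum_Ak_A^{-1}\,\mu\big(D_A\cap\{i(\cdot,\gamma)\le1\}\big).$$
By (6), each set in this sum is a finite union of rational polyhedra in Dehn–Thurston coordinates. Their volumes are finite by Lemma 4. A rational polyhedron of finite volume is null or bounded, so its volume is rational. Thus $v(\gamma)\in\mathbb Q$, and the theorem is proved. $\blacksquare$

**Remark.** Mirzakhani also states the theorem with $\max_j\ell_X(\gamma_j)$ in place of the sum. The proof above applies unchanged, with $\max_j i(\lambda,\gamma_j)$ in place of $i(\lambda,\gamma)$. It also applies to oriented or labelled components, since these change $H$ only by finite index.
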